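\documentclass[10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Quantum creation of linearly stable traversable wormholes\\ in Gauss-Bonnet-dilaton gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gauss-Bonnet-dilaton gravity has regular instantons whose Lorentzian continuations are linearly stable traversable wormholes. For every non-constant coupling function, including the exponential one, and for any number of throats, such instantons exist for an open set of potentials that contains polynomials. They have no ghost, gradient instability or tachyonic mode, and all their massive gravitons obey the Higuchi bound. In contrast, the example displayed by Tumurtushaa and Yeom has a scalar ghost at its throat. We also show that stability limits the shape of a throat. On at least one side, the radius grows by a factor less than $3/2$ before it reaches a maximum, and this constant is optimal.
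\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A traversable wormhole requires a violation of the null energy condition \cite{MT}, and it also requires an origin. Gauss-Bonnet-dilaton gravity, which is motivated by string theory \cite{Metsaev}, may supply both. Tumurtushaa and Yeom \cite{TY} found numerically a compact instanton with a neck, and continued it to a time-like wormhole created by tunneling. Further numerical examples were given in \cite{CTY}. These works leave three questions open.
\begin{itemize}
\item[(1)] Can the created wormhole be stable?
\item[(2)] Can it exist without a singular or exactly tuned potential? The potentials of \cite{TY,CTY} are reconstructed from a dilaton profile that is exactly constant on an interval. By uniqueness for the field equations, they cannot be twice continuously differentiable.
\item[(3)] How narrow can a stable throat be?
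\end{itemize}

The literature suggests a negative answer to the first question. The static wormholes of this theory \cite{KKK} were found to be unstable \cite{CKZ}, also when the shell at the throat is dynamical \cite{Tangphati}. No-go theorems exclude stable static wormholes with two asymptotic ends in Galileon and Horndeski theories \cite{Rubakov,EM}. The recently studied wormholes of a massless scalar with a linear Gauss-Bonnet coupling are complex saddles \cite{KR}. Real instantons with necks are known for a coupling $f(\phi)R$, together with an estimate of the neck size \cite{BLL}, but those necks disappear in the Einstein frame.

In this paper we answer the first two questions in the affirmative (Theorem 1) and give an optimal bound for the third (Theorem 2). The no-go theorems do not apply, because the wormholes are spatially closed and expanding. Stability means linear mode stability, as defined in Sec.~\ref{sec:pert}. The stable throats that we construct are large but shallow. Theorem 2 shows that, up to a logarithm, no stable throat in the same regime is of greater order in depth. No numerical calculation is used.

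In Sec.~\ref{sec:mod} we set up the model and derive the stability conditions. In Sec.~\ref{sec:sol} we construct the solutions and prove both theorems. In Sec.~\ref{sec:dis} we discuss the scope of the results.

\section{\label{sec:mod}Model}

We use the action of \cite{TY} with $\kappa^2=1$,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2-V(\phi)+\frac12\xi(\phi)R_{\rm GB}^2\right].
\end{equation}
The string-inspired coupling is $\xi=\lambda e^{-c\phi}$, but we allow any smooth $\xi$. The metric is
\begin{equation}
ds^2=d\tau^2+a^2(\tau)\gamma_{ij}dx^idx^j .
\end{equation}
For the instanton, $\gamma$ is the unit three-sphere. In the Lorentzian wormhole region, $\gamma$ is the unit de Sitter metric $-dT^2+\cosh^2T\,d\Omega_2^2$. The poles $a=0$ become light cones. Beyond them, $\tau=it$ and $a=i\alpha$ describe two open universes.

\subsection{Equations of motion}

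A dot denotes $d/d\tau$, and a prime denotes $d/d\eta=a\,d/d\tau$. Derivatives with respect to other variables are written as subscripts. We define
\begin{gather}
v=\dot a,\qquad s=1-v^2,\qquad y=-v',\qquad X=\frac{s}{a^2},\qquad Y=\frac{y}{a^2},\nonumber\\
w=\frac{4\dot\xi}{a},\qquad G=1-vw,\qquad F=1-4\ddot\xi=G-w',\qquad f=\frac FG .
\end{gather}
The field equations of \cite{TY} then read
\begin{align}
V&=3GX+\tfrac12\dot\phi^2,\label{E1}\\
\dot\phi^2&=FX+2GY-3GX,\label{E2}\\
\ddot\phi+3\frac va\dot\phi&=V_\phi-12\xi_\phi XY.\label{E3}
\end{align}
Where $\dot\phi\neq0$, the third equation follows from the first two.

The scalar perturbation will be governed by
\begin{equation}
A=1+\frac{24\xi_\phi^2X^2}{G},\qquad B=1+\frac{8\xi_\phi^2X(4GY-FX)}{G^2}.\label{AB}
\end{equation}
With $\Phi=\phi'^2/G$ and $\rho=w^2s/(2G^2)$, Eq.~(\ref{E2}) gives
\begin{equation}
\Phi=fs+2y-3s,\qquad B\Phi=\Phi+\rho(4y-fs)=(1-\rho)\Phi+3\rho(2y-s).\label{Phi}
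\end{equation}

We need two identities. Set
\begin{equation}
U=-v-\frac{ws}{2},\qquad p=v+\frac{ws}{2G},\qquad \Gamma=\frac{w(2y-fs)}{2G}.
\end{equation}
Differentiate $U$ and $p$ using $s'=2vy$, $w'=G(1-f)$ and $G'/G=wy/G+v(f-1)$. Comparison with Eq.~(\ref{Phi}) gives
\begin{align}
U'&=Gs+\tfrac12\phi'^2,\label{Uid}\\
p'&=p(v+\Gamma)-1-\tfrac12B\Phi.\label{pid}
\end{align}
In terms of $Z=p/(a^2G)$, the second identity is
\begin{equation}
Z'+a^2FZ^2+\frac{1+B\Phi/2}{a^2G}=0.\label{Zid}
\end{equation}
This $Z$ is the analogue of the monotone quantity used in the no-go theorems \cite{Rubakov,EM,AK}.

\subsection{\label{sec:pert}Perturbations}

The model is a Horndeski theory \cite{KYY}. The quadratic action of such theories on curved maximally symmetric slices is given by Akama and Kobayashi, Eqs.~(23) and (35) of \cite{AK}. Their coefficients $\mathcal G_T$ and $\mathcal F_T$ are our $G$ and $F$. Their $\Theta$ and $\Sigma$ follow from the Friedmann equation by their Eqs.~(41) and (42). After continuation to the space-like coordinate $\tau$, one has $\Theta\to iGp/a$ and $\Sigma+3\Theta^2/G\to-A\dot\phi^2/2$.

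Let $D^2$ be the d'Alembertian of $\gamma$. The tensor action is
\begin{equation}
S_T=\frac18\int d\eta\,d^3x\sqrt{-\gamma}\;a^2\left[-G\,h'^{ij}h'_{ij}+F\,h^{ij}(D^2-2)h_{ij}\right].
\end{equation}
A graviton of three-dimensional mass $m$ has $D^2-2=m^2$, so its profile obeys
\begin{equation}
-(a^2Gh')'=m^2a^2Fh.\label{tensor}
\end{equation}

For scalars we use the gauge $\delta\phi=0$, with lapse $1+n$, shift $a^2D_i\sigma$ and slice metric $a^2e^{2\zeta}\gamma_{ij}$. Put $J=G(\dot\zeta-pn/a)$ and $\mu=-(D^2+3)$. Completing a square in Eq.~(35) of \cite{AK} gives $S_S=\int d\tau\,d^3x\sqrt{-\gamma}\,\mathcal L$, with
\begin{equation}
\frac{\mathcal L}{a^3}=\frac3G(J+G\sigma)^2-\frac A2\dot\phi^2n^2+\mu\left[2J\sigma+G\sigma^2+\frac{(F\zeta+2Gn)\zeta}{a^2}\right].\label{L0}
\end{equation}
The $\sigma$ equation is $J+G\sigma=0$. For homogeneous modes ($\mu=-3$), $\sigma$ drops out of $\mathcal L$, and we use this relation to define it. In either case the first square can be omitted.

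Now set $P=a^3G\sigma$ and $q=\zeta-ZP$. An integration by parts and Eq.~(\ref{Zid}) give
\begin{equation}
\mathcal L=-\frac A2a^3\dot\phi^2n^2+\mu\left[2aGnq+2P(\dot q+aFZq)-\frac{B\dot\phi^2}{2aG^2}P^2+aFq^2\right].
\end{equation}
Both $P$ and $n$ are auxiliary, and in particular
\begin{equation}
n=\frac{2\mu Gq}{A\phi'^2}.\label{lapse}
\end{equation}
We eliminate them and define $\chi=q\exp\int fp\,d\eta$ and $N=a^2G^2\exp(-2\int fp\,d\eta)$. Then $N'/N=2\Gamma$, and
\begin{equation}
S_S=2\int d\eta\,d^3x\sqrt{-\gamma}\;N\mu\left[\frac{\chi'^2}{B\phi'^2}+\frac{F\chi^2}{2G^2}+\frac{\mu\chi^2}{A\phi'^2}\right].
\end{equation}
A scalar mode with $D^2=m^2$ therefore obeys
\begin{equation}
-\left(\frac{N\chi'}{B\phi'^2}\right)'+\frac{NF}{2G^2}\chi=(m^2+3)\frac{N\chi}{A\phi'^2},\label{master}
\end{equation}
and its norm is proportional to $m^2+3$. This equation is regular at throats and at zeros of $p$. For constant $\xi$ it reduces to the equation of Garriga, Montes, Sasaki and Tanaka \cite{GMST}. As in that work, modes with $\mu=0$ are counted in the tensor sector. Vector perturbations do not propagate.

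We call a solution \emph{healthy} where
\begin{equation}
G>0,\qquad F>0,\qquad B>0 .
\end{equation}
Then $A\geq1$, and there is no ghost or gradient instability at short wavelengths. In the open universes these are the conditions (24), (49) and (50) of \cite{AK}.

We call a solution \emph{stable} if it is healthy on the whole Lorentzian spacetime and its spectra satisfy two further conditions:
\begin{itemize}
\item The spectrum of Eq.~(\ref{master}) lies in $m^2>0$. This excludes growing scalar modes and negative norms.
\item The spectrum of Eq.~(\ref{tensor}) lies in $\{0\}\cup[1,\infty)$. This is the three-dimensional Higuchi bound \cite{Higuchi}. A graviton with $0<m^2<1$ would contain a ghost.
\end{itemize}

The second condition holds for every healthy regular instanton. To see this we adapt a factorization argument known from braneworlds \cite{Dufaux}. The spectrum of Eq.~(\ref{tensor}) is non-negative. At the poles $a\sim e^{-|\eta|}$ and $F/G\to1$, so the continuum starts at $m^2=1$. Suppose that $h$ is an eigenfunction with $0<m^2<1$. Then $\Pi=a^2Gh'$ behaves as $a^{1+\sqrt{1-m^2}}$ at the poles, and $\int\Pi'^2/(a^2F)\,d\eta=m^2\int\Pi^2/(a^2G)\,d\eta$. Integrating by parts with Eq.~(\ref{Zid}), we find
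\begin{equation}
0\leq\int\frac{(\Pi'-a^2FZ\Pi)^2}{a^2F}\,d\eta=\int\left(m^2-1-\frac{B\Phi}{2}\right)\frac{\Pi^2}{a^2G}\,d\eta<0 ,\label{higuchi}
\end{equation}
which is a contradiction.

\subsection{\label{sec:cond}Conditions for wormholes}

A \emph{throat} is a point with $a=a_0>0$, $v=0$ and $Y<0$. There $G=1$, and Eqs.~(\ref{E2}) and (\ref{AB}) give
\begin{equation}
F=3+\phi'^2-2y>3,\qquad B<1-\frac{24\xi_\phi^2}{a_0^4}.\label{throat}
\end{equation}
A healthy throat thus has $a_0^2>2\sqrt6\,|\xi_\phi|$. If $\xi_{\phi\phi}\geq0$, then $F>3$ also forces $|\xi_\phi\ddot\phi|>1/2$. Restoring $\kappa$, we obtain the necessary condition
\begin{equation}
\kappa a_0^2|\ddot\phi|>\sqrt6 .
\end{equation}

The profile used in \cite{TY} is $\dot\phi=8(\phi_1-\phi_0)\sin^4(\tau/\Delta)/(3\pi\Delta)$; see also Eq.~(16) of \cite{CTY}. The values displayed in \cite{TY} are $\phi_1-\phi_0=0.08$, $\Delta=0.8$, $V_0=1$ and $\kappa^2=8\pi$. They give $|\ddot\phi|<0.14$ and $a_0^2<a(0)^2=3/(8\pi)$, so $\kappa a_0^2|\ddot\phi|<0.09$. For $\lambda>0$ and any $c$, that throat therefore has $B<0<A$. Its scalar mode is a ghost with a radial gradient instability.

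\subsection{Solving techniques}

Following \cite{TY,KSS}, we first prescribe the dilaton and reconstruct the potential. Sec.~\ref{sec:open} will remove the tuning that this involves. We use the coordinate $x=\tanh\eta$ and write $a^2=(1-x^2)/z(x)^2$, so that
\begin{equation}
ds^2=\frac1{z^2}\left[\frac{dx^2}{1-x^2}+(1-x^2)\gamma_{ij}dx^idx^j\right].
\end{equation}
The bracket is the unit four-sphere or unit de Sitter space, and $x$ is one of its embedding coordinates. Hence smooth functions $z(x)>0$ and $\phi(x)$ give a configuration that is smooth at both poles and across both light cones. The open universes lie at $|x|>1$.

With $\psi=\phi_x$, we have
\begin{gather}
v=-x-(1-x^2)\frac{z_x}{z},\qquad X=z^2-2xzz_x-(1-x^2)z_x^2,\qquad Y=-z^2v_x=X+(1-x^2)zz_{xx},\nonumber\\
w=4\xi_\phi\psi z^2,\qquad F=G-(1-x^2)w_x .\label{xdefs}
\end{gather}
Equations (\ref{E2}) and (\ref{E1}) become
\begin{equation}
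2Gzz_{xx}=z^2\psi^2+Xw_x,\qquad V=3GX+\tfrac12(1-x^2)z^2\psi^2 .\label{xeq}
\end{equation}
For a given $\psi>0$, the first equation is an ordinary differential equation for $z$ that is regular at $x=\pm1$. The second then defines a smooth, single-valued $V(\phi)$.

\subsection{\label{sec:init}Initial conditions}

When $V$ is given, we need the solutions that are regular at a pole. Put $\varrho=a^2$ and $\omega=\phi'/a^2$, so that $v=\sqrt{1-\varrho X}$ and $w=4\xi_\phi\omega$. Near $\varrho=0$, Eq.~(\ref{E1}) determines $X$ as a function of $(\varrho,\phi,\omega)$. The remaining equations form the smooth autonomous system
\begin{equation}
\varrho'=2v\varrho,\qquad \phi'=\varrho\omega,\qquad A\omega'=V_\phi-12\xi_\phi X^2-4v\omega+O(\varrho).
\end{equation}
A regular pole is an equilibrium with $\varrho=0$. There $\partial X/\partial\omega=4\xi_\phi X/G$, so the eigenvalues are $2$, $0$ and $-4$. The zero eigenvalue corresponds to changing the value of $\phi$ at the pole.

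The regular solution is the one-dimensional unstable manifold of this equilibrium \cite{HPS}. It is a smooth graph over $\varrho$, and its branch $\varrho<0$ is the open universe. It depends smoothly on the pole value of $\phi$, and continuously on $V$ together with its derivatives. It is analytic if $V$ and $\xi$ are. Since $e^{2\eta}$ equals $\varrho$ times a smooth positive function, $x$ is an equivalent coordinate near the pole.

\section{\label{sec:sol}Solutions and properties}

\noindent\textbf{Theorem 1.} \emph{Let $\xi$ be smooth and non-constant, and let $\ell\geq1$ be an integer. For every sufficiently large length $L$, there are a compact interval $I$ and a non-empty open set of positive potentials in $C^\infty(I)$ with the following property. Each of these potentials admits a regular $O(4)$-symmetric instanton on $S^4$ such that:}
\begin{itemize}
\item[(i)] \emph{it has exactly $\ell$ throats, with radii $L(1+o(1))$;}
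\item[(ii)] \emph{its Lorentzian continuation is smooth and healthy everywhere, and both open universes approach de Sitter vacua;}
\item[(iii)] \emph{it is stable, and its scalar spectrum lies in $m^2>1/6$;}
\item[(iv)] \emph{its action exceeds that of either de Sitter vacuum.}
\end{itemize}
\emph{The open set contains polynomials.}

\medskip
We first construct one such potential and prove (i)--(iii) for it. We then show that the solution persists for nearby potentials. Property (iv) is proved in Sec.~\ref{sec:prob}.

\subsection{\label{sec:con}Quantum creation of time-like wormholes}

Shift and, if necessary, reflect $\phi$ so that $\xi_\phi(0)>0$. Measure lengths in units of $L$. This replaces $V$ by $L^2V$ and $\xi$ by $\xi/L^2$, and it multiplies the action by $L^2$. In these units
\begin{equation}
4\xi_\phi=\varepsilon j(\phi),\qquad j(0)=1,
\end{equation}
where $j$ is a fixed function and $\varepsilon\propto L^{-2}$ is small.

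\emph{The Einstein limit.} For $\varepsilon=0$ and $\psi=1$, Eq.~(\ref{xeq}) has the solution
\begin{equation}
\phi=x,\qquad z=\cosh(x/\sqrt2).\label{seed}
\end{equation}
Call its potential $V_0(\phi)$. On $[-1,1]$, $v$ has the sign of $-x$, and $X_x=vz^2$. Hence
\begin{equation}
Y\geq X\geq X(1)=z(1)^2\left[1-\sqrt2\tanh(1/\sqrt2)\right]>0 .
\end{equation}
Also $0<V_0(1)=3X(1)<3$ and $V_{0,\phi}(1)=-4z(1)^2<0$. Fix $x_0>1$ such that $V_0$ is positive and decreasing on $[1,x_0]$.

\emph{The dilaton profile.} Let $\delta=1/(20\pi\ell)$. On $0\leq\theta\leq2\pi\ell\delta=1/10$, define $\Psi$ by
\begin{equation}
\Psi_\theta=-2-\Psi^2+2\cos(\theta/\delta),\qquad\Psi(0)=3/4.\label{Psi}
\end{equation}
Then $-5\leq\Psi_\theta\leq0$ and $1/4\leq\Psi\leq3/4$. At both endpoints $\Psi_\theta=-\Psi^2\in(-1,0)$. We can therefore extend $\Psi$ smoothly to the real line so that
\begin{itemize}
\item $0<\Psi\leq1$ everywhere;
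\item $-2<\Psi_\theta<1$ outside the original interval;
\item $\Psi=1$ for $|\theta|\geq\theta_0$, with some $\theta_0$.
\end{itemize}
We take $\psi(x)=\Psi(x/\varepsilon)$ and $\phi(0)=0$, and solve Eq.~(\ref{xeq}) with $z(0)=1$ and $z_x(0)=0$. We call $|x|\leq\varepsilon\theta_0$ the \emph{layer}.

\emph{The geometry.} While $z$ and $z_x$ are bounded, Eq.~(\ref{xdefs}) gives
\begin{equation}
w=O(\varepsilon),\qquad G=1+O(\varepsilon),\qquad w_x=jz^2\Psi_\theta+O(\varepsilon).
\end{equation}
Thus $z_{xx}-z/2$ is bounded in the layer and is $O(\varepsilon)$ outside it. By Gronwall's inequality, the solution exists on $|x|\leq x_0$ and differs from Eq.~(\ref{seed}) by $O(\varepsilon)$, with $z$ compared in the $C^1$ norm. Outside the layer, the same estimate holds for every derivative. In the layer, with $\theta=x/\varepsilon$,
\begin{equation}
X=1+O(\varepsilon),\qquad Y=1+\tfrac12(\Psi^2+\Psi_\theta)+O(\varepsilon),\qquad F=1-\Psi_\theta+O(\varepsilon).
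\end{equation}
Since $\Psi_\theta<1$, $F$ has a positive lower bound. Outside the layer, $F=1+O(\varepsilon)$. Because $X$, $Y$ and $F$ are bounded, $A$ and $B$ equal $1+O(\varepsilon^2)$. The solution is therefore healthy on $|x|\leq x_0$.

Next, $v_x=-Y/z^2$ and $v(0)=0$. Hence $v/\varepsilon$ converges in $C^1[-\theta_0,\theta_0]$ to
\begin{equation}
\nu(\theta)=-\int_0^\theta\left[1+\tfrac12(\Psi^2+\Psi_\theta)\right]d\theta .
\end{equation}
On $[0,2\pi\ell\delta]$, Eq.~(\ref{Psi}) gives $\nu=-\delta\sin(\theta/\delta)$. Elsewhere $\nu$ is strictly decreasing. Outside the layer $Y>0$, so $v$ is strictly decreasing there too. It follows that $v$ has exactly $2\ell+1$ zeros on $[-1,1]$, all simple. They are $\ell+1$ maxima of $a$ and $\ell$ throats, which proves (i).

The throats are time-like surfaces, and the areal radius $a\cosh T$ has a local minimum at each of them on every slice of constant $T$. Radial light rays, $\eta\pm T=\mathrm{const}$, cross all of them in finite time.

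\emph{The open universes.} Extend $V_0$ evenly to an interval $I=[-\phi_m,\phi_m]$. Choose the extension so that, beyond $\phi=1$, it falls to a single non-degenerate minimum $V_*>0$ at $\phi_*$ and then rises above $V_0(1)$. Join the reconstructed potential to $V_0$ by a fixed cutoff inside $1<|\phi|<x_0$, and call the result $V_\varepsilon$. It is smooth and positive. On $|\phi|\geq1/2$ it converges to $V_0$ with all derivatives.

Consider first $\varepsilon=0$. In the open universe beyond $x=1$, the energy $E=\phi_t^2/2+V_0$ obeys
\begin{equation}
E_t=-3H\phi_t^2,\qquad H^2=\alpha^{-2}+E/3\geq V_*/3,
\end{equation}
where $H=\alpha_t/\alpha$. The field is trapped in the well, and LaSalle's principle gives $(\phi,\phi_t,1/\alpha)\to(\phi_*,0,0)$. This equilibrium is a hyperbolic sink.

The initial part of the trajectory, near the light cone, is covered by the coordinate $x$. The remainder lies in a compact set. On that set, the equations for small $\varepsilon$ are a smooth perturbation of those for $\varepsilon=0$, because the constraint has a simple root $H$ and $A$ is close to $1$. The sink persists, and the perturbed trajectory enters its basin by continuity on finite time intervals. All curvatures and derivatives of $\phi$ then stay bounded, so $G$, $F$, $A$ and $B$ equal $1+O(\varepsilon)$ for all time. The same argument applies beyond $x=-1$. This proves (ii).

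\subsection{Stability}

The tensor condition follows from Eq.~(\ref{higuchi}). The bottom of the scalar spectrum is $m^2+3=\inf\mathcal E/\mathcal M$, where
\begin{equation}
\mathcal E=\int_{-1}^1\frac{N\,dx}{1-x^2}\left[\frac{\chi_x^2}{B\psi^2}+\frac{F\chi^2}{2G^2}\right],\qquad
\mathcal M=\int_{-1}^1\frac{N\chi^2\,dx}{A\psi^2(1-x^2)^3}.
\end{equation}
It suffices to take smooth $\chi$ of compact support. Indeed, after a Liouville transformation, Eq.~(\ref{master}) has a bounded potential on the whole line.

Let $\mathcal E_0$ and $\mathcal M_0$ be the same forms with $N=A=B=F=G=\psi=1$. For $\chi_0=(1-x^2)^{7/5}$, one finds
\begin{equation}
\frac{(1-x^2)^3}{\chi_0}\left[-\left(\frac{\chi_{0,x}}{1-x^2}\right)_x+\frac{\chi_0}{2(1-x^2)}\right]
=\frac{84}{25}-\frac{14}{25}(1-x^2)+\frac12(1-x^2)^2\geq\frac{16}{5}.
\end{equation}
Writing $\chi$ as $\chi_0$ times a test function and integrating by parts gives $\mathcal E_0\geq\frac{16}5\mathcal M_0$.

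For our solution, $(\ln N)_x=w(2Y-fX)/(Gz^2)=O(\varepsilon)$, so we may normalize $N=1+O(\varepsilon)$. Outside the layer, all coefficients are $1+O(\varepsilon)$. In the layer, the gradient coefficient $N/(B\psi^2)$ is at least $1-O(\varepsilon)$, because $\psi\leq1$. The other two coefficients are bounded there, so the layer changes the terms without derivatives by at most $O(\varepsilon)\sup_{|x|\leq1/2}\chi^2$. By the one-dimensional Sobolev inequality, this supremum is at most a constant times $\mathcal E_0$. Therefore
\begin{equation}
\mathcal E\geq(1-O(\varepsilon))\,\mathcal E_0,\qquad \mathcal M\leq\left(\tfrac5{16}+O(\varepsilon)\right)\mathcal E_0 .
\end{equation}
The scalar spectrum thus satisfies $m^2\geq1/5-O(\varepsilon)$, which proves (iii).

\subsection{\label{sec:open}Parameter dependences}

Fix a small $\varepsilon$, and let $V$ be close to $V_\varepsilon$. Start regular solutions from the two poles, with field values $\phi_-$ and $\phi_+$, and follow them to $\phi=0$. For our solution $v=0$ and $\dot\phi>0$ there. Near these data, Eq.~(\ref{E1}) determines $a$ from $(v,\dot\phi)$. An instanton is therefore a zero of the map that sends $(\phi_-,\phi_+)$ to the mismatch in $(v,\dot\phi)$.

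The derivative of this map is invertible at $V=V_\varepsilon$. If it were not, there would be a homogeneous linearized solution that is regular at both poles and has $\delta\phi\neq0$ at one of them at least. Transform it from the proper-time gauge to the gauge $\delta\phi=0$. This gives
\begin{equation}
n=-\frac{d}{d\tau}\left(\frac{\delta\phi}{\dot\phi}\right),
\end{equation}
which is not identically zero and is $O(a^{-2})$ at the poles. There $\phi'\sim a^2$ and $\exp\int fp\,d\eta\sim a$. Equation (\ref{lapse}) with $\mu=-3$ then gives $q=O(a^2)$ and $\chi=O(a^3)$. The weight in Eq.~(\ref{master}) grows only as $a^{-4}$. Hence $\chi$ is a normalizable solution with $m^2=0$, in contradiction with (iii).

The implicit function theorem now gives an instanton for every $V$ in a neighborhood of $V_\varepsilon$. By Sec.~\ref{sec:init}, its functions $z(x)$ and $\phi(x)$ are close to ours, with their derivatives, on an interval containing $[-1,1]$ in its interior. The simple zeros of $v$, the positivity of $G$, $F$ and $B$, and the strict bound on $\mathcal E/\mathcal M$ are preserved. So are the two sinks and the convergence to them. Thus (i)--(iii) hold on an open set of potentials.

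Polynomials are dense in $C^\infty(I)$, so this set contains polynomials. For a polynomial $V$ and $\xi=\lambda e^{-c\phi}$, the whole solution is real analytic.

\subsection{Depth of the throats}

For a throat of radius $a_0$ between adjacent maxima $a_-$ and $a_+$, define its \emph{depth} by $\mathcal D=\min(a_-,a_+)/a_0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $V$ and $\xi$ be arbitrary, and let the solution be healthy between the two maxima.}
\begin{itemize}
\item[(a)] \emph{The depth satisfies $\mathcal D<3/2$.}
\item[(b)] \emph{If $4|\xi_\phi|\leq\varepsilon a_0^2$ between the maxima, with $0<\varepsilon\leq1$, then $\ln\mathcal D\leq\varepsilon^2\left(1+\frac18\ln\varepsilon^{-1}\right)$.}
\item[(c)] \emph{For suitable $V$ and $\xi$, there are such solutions with $\mathcal D$ arbitrarily close to $3/2$. There are also regular instantons on $S^4$, healthy from pole to pole, with $\mathcal D$ arbitrarily close to $3/(2\sqrt2)$.}
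\end{itemize}
The throats of Sec.~\ref{sec:con} have $\ln\mathcal D=2\delta^2\varepsilon^2(1+o(1))$. Their order in $\varepsilon$ thus agrees with (b) up to the logarithm.

\medskip
\emph{Proof of (a).} Reflect $\tau$ if necessary so that $w\leq0$ at the throat. Follow the solution to the next maximum on the right, so that $v\geq0$. Put $r=-p$ and $\beta=r+v=-ws/(2G)$. Then
\begin{equation}
\rho=\frac{2\beta^2}{s},\qquad \frac1G=1-\frac{2\beta v}{s},\qquad \Gamma=\frac{\beta(fs-2y)}{s},
\end{equation}
and Eq.~(\ref{pid}) becomes
\begin{equation}
r'=1+rv+r\Gamma+\tfrac12B\Phi .
\end{equation}
At the throat $r\geq0$, and $r'\geq1$ whenever $r=0$. Hence $r\geq0$ throughout. It follows that $\beta\geq v$, and $G>0$ gives $2v^2<s$. Thus $v<1/\sqrt3$.

If $\Gamma<0$, then $2y>fs>0$. In that case Eq.~(\ref{Phi}) gives
\begin{equation}
B\Phi\geq\rho(2y-fs)=2\beta|\Gamma|\geq2r|\Gamma| .
\end{equation}
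For either sign of $\Gamma$, we conclude that $r'\geq1+rv>v(\sqrt3+r)$. Since $a'=va$, the ratio $(\sqrt3+r)/a$ increases. Beyond the throat, therefore,
\begin{equation}
\frac a{a_0}<1+\frac r{\sqrt3}.\label{ar}
\end{equation}

We now distinguish two cases. If $\rho\leq1$, then $3v^2+2r(2v+r)\leq1$. This implies
\begin{equation}
3v^2+\frac{2r}{\sqrt3}\leq1.\label{vr}
\end{equation}
The implication is immediate if $2v+r\geq1/\sqrt3$. Otherwise the left side of Eq.~(\ref{vr}) is less than $2/3+v(3v-4/\sqrt3)\leq2/3$. Equations (\ref{ar}) and (\ref{vr}) give $a/s<3a_0/2$.

If $\rho>1$, then $w\neq0$, so $B\Phi>0$. The last form of Eq.~(\ref{Phi}) gives $2y>s$. Hence $(s/a)'=v(2y-s)/a$ is positive when $v>0$, and $a/s$ decreases.

At the throat $a/s=a_0$. By the two cases, there can be no first point at which $a/s$ reaches $3a_0/2$. Thus
\begin{equation}
a<\tfrac32(1-\dot a^2)\,a_0
\end{equation}
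up to and including the maximum. This proves (a).

\medskip
\emph{Proof of (b).} On the same interval we have $w\leq0$, $G\geq1$ and $s>2/3$. Also $U\geq0$, since this holds at the throat and $U$ increases by Eq.~(\ref{Uid}). The definition of $U$ gives $|w|\geq2(U+v)$, and the hypothesis gives $|w|\leq\varepsilon|\phi'|$. Hence
\begin{equation}
U'\geq\frac23+\frac{2(U+v)^2}{\varepsilon^2},\qquad
\frac{d\ln a}{dU}=\frac v{U'}\leq\min\left\{\frac{\sqrt3\,\varepsilon}{4},\ \frac{\varepsilon^2}{8U},\ \frac{\varepsilon^2}{2\sqrt3\,U^2}\right\}.
\end{equation}
Integrate the three bounds over $[0,\varepsilon]$, $[\varepsilon,1]$ and $[1,\infty)$, respectively. Since $\sqrt3/4+1/(2\sqrt3)<1$, this proves (b).

\medskip
\emph{Proof of (c).} Regard $f$ and $y$ as free functions in the system
\begin{equation}
a'=va,\qquad v'=-y,\qquad w'=G(1-f).
\end{equation}
Suppose that $G$, $f$, $\Phi$ and $B\Phi$ are positive, with the last two defined by Eq.~(\ref{Phi}). Then $\phi'=\sqrt{G\Phi}$ defines a monotone field, while $4\xi'=a^2w$ and Eq.~(\ref{E1}) define $\xi(\phi)$ and $V(\phi)$. The result is a healthy solution.

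At fixed $(v,w)$, these inequalities are affine in $(f,y)$. A jump between two admissible choices can therefore be smoothed by interpolation, with an arbitrarily small effect on $(a,v,w)$. We take $a$ even and $v,w$ odd about the throat, and describe $\eta\geq0$.

Fix $0<v_1<1/\sqrt3$. Starting from $v=w=0$, choose
\begin{equation}
y=-\Lambda,\qquad f=\frac{1+3s+2\Lambda(1+2\rho)}{s(1-\rho)},
\end{equation}
with $\Lambda$ large. While $\rho<1$, this gives $f>0$, $B\Phi=1$ and $\Phi=1+\rho(fs-4y)>0$. Equation (\ref{pid}) becomes
\begin{equation}
\frac{dp}{dv}=\frac{v+\Gamma}{\Lambda}\,p-\frac3{2\Lambda}.
\end{equation}
On the curve $p=0$ with $0\leq v\leq v_1$, one has $\rho=2v^2/s<1$ and $G=1/(1-\rho)$. Near this curve $\Gamma/\Lambda$ is bounded, so Gronwall's inequality gives $p=O(1/\Lambda)$. As $\Lambda\to\infty$, we therefore reach $v=v_1$ with
\begin{equation}
a\to a_0,\qquad w\to-\frac{2v_1}{1-3v_1^2}.
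\end{equation}

For the first claim, continue with $f=2$ and $y=(\frac12+u)s$, where $u>0$ is a small constant. Then $\Phi=2us$ and $B\Phi=2us(1+2\rho)$ are positive. The equation $w'=-1+vw$ is linear and keeps $w<0$, so $G\geq1$ while $v\geq0$. Moreover $s\propto a^{1+2u}$, and $v$ reaches zero in finite $\eta$. The depth tends to $(1-v_1^2)^{-1/(1+2u)}$. This tends to $3/2$ as $u\to0$ and $v_1\to1/\sqrt3$.

For the second claim, take $v_1<1/3$, so that $|w|<1$. Continue instead with $f=1$ and $y=s+us^2$. Then $w$ is constant, $G>0$, $\Phi=2us^2$, and $B\Phi=\Phi+\rho(3s+4us^2)>0$. Also $s/(1+us)\propto a^2$, and $v\to-1$. The functions $X$, $\phi$ and $\xi$ are smooth in $a^2$ at $a=0$, with $d\phi/d(a^2)\neq0$. The solution therefore closes at a regular pole, where $B=A>0$. As $\Lambda\to\infty$ and $u\to0$, the depth tends to $(1-v_1^2)^{-1/2}$. This tends to $3/(2\sqrt2)$ as $v_1\to1/3$. \hfill$\square$

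\subsection{\label{sec:prob}Probabilities}

It remains to prove (iv) of Theorem 1. In the units of Sec.~\ref{sec:con}, the Euclidean action is
\begin{equation}
S_{\rm E}=2\pi^2L^2\int a^3\left[\tfrac12\dot\phi^2+V-3(X+Y)-12\xi XY\right]d\tau .
\end{equation}
The integrand is bounded in the layer, which has width $O(\varepsilon)$. Up to $O(\varepsilon)$, we may therefore evaluate the integral on Eq.~(\ref{seed}). There the bracket equals $-(2X+Y)$, and an integration by parts gives
\begin{equation}
\frac{S_{\rm E}}{L^2}=-4\pi^2\int_{-1}^1\frac{dx}{z^2}+O(\varepsilon)=-8\sqrt2\,\pi^2\tanh(1/\sqrt2)+O(\varepsilon).
\end{equation}
Each de Sitter vacuum has $S_{\rm E}/L^2=-24\pi^2/V_*+O(\varepsilon)$. The exponent of the nucleation rate $e^{-\Delta S}$ is thus
\begin{equation}
\Delta S=8\pi^2L^2\left[\frac3{V_*}-\sqrt2\tanh(1/\sqrt2)+O(\varepsilon)\right].
\end{equation}
It is positive, because $V_*<3$ and $\sqrt2\tanh(1/\sqrt2)<1$. The inequality is strict, so it persists for nearby potentials. This completes the proof of Theorem 1.

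\section{\label{sec:dis}Discussion}

We have shown that the creation mechanism proposed in \cite{TY} can produce linearly stable wormholes, within the same model and for an open set of potentials. Their radius can be arbitrarily large, and they can have any number of throats. The Gauss-Bonnet term violates the null energy condition without introducing a ghost, but only to a limited extent: the depth of a healthy throat is always less than $3/2$.

Several problems remain open.
\begin{itemize}
\item[(1)] The constant $3/2$ is optimal for solutions between two maxima. For healthy compact instantons, we have shown only that the optimal constant lies between $3/(2\sqrt2)$ and $3/2$. The examples in Theorem 2(c) use specially chosen couplings, and we make no claim about their scalar spectra.
\item[(2)] We have proved linear mode stability of the Lorentzian solution. We have not proved nonlinear stability. Nor have we counted the negative modes of the Euclidean path integral, which is subtle already in Einstein gravity \cite{LW}. We have computed only the exponent of the nucleation rate.
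\item[(3)] By Eq.~(\ref{throat}), every throat has $4|\ddot\xi|>2$, so the Gauss-Bonnet term is never a small correction there. Our potentials also contain a narrow feature of width $\Delta\phi=O(\varepsilon)$. The results therefore concern the Gauss-Bonnet-dilaton model itself. An embedding in string theory would require control of the higher $\alpha'$ corrections and a derivation of the potential.
\end{itemize}

\end{document}
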